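\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{array}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\one}{\mathbf{1}}

\title{The anyprice share is not globally monotone, but a relaxation of it is}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A fairness notion is globally monotone if one can select allocations that satisfy it in such a way that an agent never loses value when other agents transfer entitlement to her. Feige (2023) showed that five out of six prominent fairness notions for indivisible goods are not globally monotone. He asked whether the sixth, the anyprice share (APS), is globally monotone, and if not, whether any natural fairness notion is.

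We show that the APS is not globally monotone, even for three agents with the same additive valuation, and even if randomized rules are allowed. Three is the smallest possible number of agents. With four additive agents, the loss can be forced to be by an arbitrarily large factor. On the positive side, we present a picking sequence that is globally monotone for any number of agents. It gives an additive agent with entitlement $b$ her full APS for entitlement $\frac{\ln 2}{2}b$, and a unit-demand agent her full APS for entitlement $b\ln 2$. For general valuations, no relaxation of the APS by constant factors is globally monotone.

We also answer the two other open questions of that paper. The APS suffers from the incentive paradox for additive valuations, and competitive equilibrium for a divisible homogeneous good does not suffer from it.
\end{abstract}

\section{Introduction}

We study the allocation of a set $\items$ of goods to $n$ agents, without payments. Agent $i$ has an entitlement $b_i>0$, where $\sum_i b_i=1$, and a non-decreasing valuation function $v_i$ with $v_i(\emptyset)=0$. An allocation $A=(A_1,\ldots,A_n)$ is a partition of $\items$. Goods are indivisible, except in Section~\ref{sec:CE}. A fairness notion specifies which allocations are {\em acceptable}, and there might be none.

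As an example, think of siblings who inherit a collection of books. Before the books are divided, one brother signs over part of his claim to his sister. He presumably expects that this will not harm her. Can the executor divide the books fairly and also meet this expectation?

Feige~\cite{Feige23} showed that the answer is negative if ``fairly'' refers to the proportional share, the weighted maximin share, weighted envy-freeness, maximum weighted Nash social welfare, or competitive equilibrium. The only notion in his study for which the answer remained unknown is the anyprice share (APS) of Babaioff, Ezra and Feige~\cite{BEF21}. We show that the answer is negative for the APS too, and that it becomes positive if the APS is computed for a constant fraction of the entitlement.

\subsection{Monotonicity}

We use the definitions of~\cite{Feige23}. The items, the agents and their valuations are fixed, and only the entitlements vary. We write $b>_i b'$ if $b_i>b'_i$ and $b_j\le b'_j$ for every $j\ne i$. A {\em selection rule} maps every vector of entitlements to an allocation, or to a distribution over allocations if the rule is randomized. It is {\em consistent} with a fairness notion if it outputs only acceptable allocations whenever an acceptable allocation exists.

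\begin{definition}
A deterministic selection rule is {\em monotone} if, whenever $b>_i b'$, agent $i$ receives at least as much value under $b$ as under $b'$. A randomized rule is {\em monotone in expectation} if this holds for expected values. A fairness notion is {\em globally monotone} if some deterministic monotone rule is consistent with it.
\end{definition}

The other properties in~\cite{Feige23} compare the sets of acceptable allocations for two vectors $b>_i b'$, when both sets are nonempty. {\em Upper monotonicity} requires that the best case for agent $i$ be no worse under $b$ than under $b'$. {\em Lower monotonicity} requires the same for the worst case, and {\em individual monotonicity} requires both. The {\em inversion paradox} occurs if every allocation acceptable under $b$ is strictly worse for $i$ than every allocation acceptable under $b'$. The following paradox is weaker.

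\begin{definition}
A fairness notion suffers from the {\em incentive paradox} if there are an instance, vectors $b>_i b'$ that both admit acceptable allocations, and a number $\tau$, with the following properties. Agent $i$ gets at most $\tau$ in every allocation acceptable under $b$, she gets at least $\tau$ in every allocation acceptable under $b'$, and at least one of these inequalities is strict. The paradox holds in its {\em strong form} if some allocation acceptable under $b$ gives her less than $\tau$, and is not Pareto dominated by another allocation acceptable under $b$.
\end{definition}

\subsection{Our results}

The definition of the APS is recalled in Section~\ref{sec:notions}. The APS is upper monotone, and thus immune to the inversion paradox~\cite{Feige23}. The first open question in~\cite{Feige23} is whether it is globally monotone, either in general or for additive valuations.

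\begin{theorem}
\label{thm:global}
The APS is not globally monotone, even for additive valuations. Moreover:
\begin{enumerate}
\item For every $n\ge3$ there is an instance with $n$ agents who have the same additive valuation, in which no randomized rule consistent with the APS is monotone in expectation.
\item For every $K\ge1$ there is an instance with four additive agents in which the following holds. For every deterministic rule consistent with the APS, there are an agent $i$ and vectors $b>_i b'$ such that her value under $b'$ is more than $K$ times her value under $b$.
\end{enumerate}
\end{theorem}

APS allocations exist for all the vectors of entitlements used in the proof. For two agents the APS is globally monotone (Proposition~\ref{pro:two}), so the range $n\ge 3$ is best possible.

The second open question is whether the incentive paradox, which was shown for the APS with budget additive valuations, also occurs with additive valuations.

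\begin{theorem}
\label{thm:incentive}
The APS suffers from the strong form of the incentive paradox, even for three agents who have the same additive valuation. With four additive agents, the loss in the paradox can be by an arbitrarily large factor.
\end{theorem}

By Theorem~\ref{thm:global}, none of the six notions of~\cite{Feige23} is globally monotone. Anticipating this possibility, Feige asked whether any natural fairness notion is. The monotone rule that he gave as an example hands all the items to one agent. We give a monotone rule that offers a guarantee to every agent.

Our rule is a {\em picking sequence}. Agents take turns in an order that depends only on the entitlements, and on her turn an agent takes her favorite remaining item. Let
$$\hat b_i=2^{b_i}-1\ \ge\ b_i\ln2 .$$

\begin{theorem}
\label{thm:positive}
For every number of agents there is a picking sequence that is monotone for additive, budget additive and unit-demand valuations, and whose allocation $A$ satisfies the following.
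\begin{enumerate}
\item If $v_i$ is additive or budget additive, then $v_i(A_i)\ge\APS(v_i,\hat b_i/2)$.
\item If $v_i$ is unit-demand, then $v_i(A_i)\ge\APS(v_i,\hat b_i)$.
\item If $v_i$ is additive, then $v_i(A_i)\ge\hat b_i\,v_i(\items)-\max_{e\in\items}v_i(e)$.
\end{enumerate}
In particular, for additive valuations the share $\APS(v_i,\frac{\ln2}{2}b_i)$ is both feasible and globally monotone.
\end{theorem}

Some restriction on the valuations is necessary. For general valuations, there are no constants $\rho,\gamma\in(0,1]$ for which the share $\rho\cdot\APS(v_i,\gamma b_i)$ is globally monotone (Proposition~\ref{pro:general}). We do not know whether the constants in Theorem~\ref{thm:positive} are optimal. See Section~\ref{sec:discussion}.

The third open question in~\cite{Feige23} concerns competitive equilibrium for a divisible homogeneous good, when valuations are only weakly increasing. Proposition~\ref{pro:CE} shows that it is upper monotone and immune to the incentive paradox.

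\subsection{Related work}

The work closest to ours is~\cite{Feige23}. It shows that the proportional share is not globally monotone by presenting one vector of entitlements, and two transfers that force incompatible choices for this vector. Item~2 of Theorem~\ref{thm:global} and Proposition~\ref{pro:general} follow this pattern, and item~1 uses a cycle of three transfers. The difficulty is to produce such patterns for the APS with additive valuations. We need so many bundles of a given value that the APS is high, and yet almost no way of fitting them together into an allocation.

{\em Instances with few acceptable allocations.} Kurokawa, Procaccia and Wang~\cite{KPW18} showed that the maximin share is not feasible by perturbing a valuation that has only a few exactly balanced partitions. We also perturb such a valuation, but we need to control the APS on a whole interval of entitlements. For this we use random item values, and the first and second moment arguments familiar from random subset sum and number partitioning~\cite{IN96,BCP01}.

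{\em Monotonicity of picking sequences.} Chakraborty, Schmidt-Kraepelin and Suksompong~\cite{CSS21} studied weight monotonicity, which is the special case of monotonicity in which all other entitlements shrink by a common factor. They showed that the five traditional divisor methods, including Jefferson's, violate it for three agents. They also showed that inserting the turns of an additional agent cannot help the others, and that Jefferson's sequence is proportional up to one item. Our proof of Theorem~\ref{thm:positive} builds on versions of these last two facts. Maximum weighted Nash welfare is weight monotone~\cite{CSS21}, but it suffers from the inversion paradox~\cite{Feige23}. Weight monotonicity for matroid rank valuations is studied in~\cite{ST23}.

Our rule applies Jefferson's sequence to rounded entitlements. Rounding periods to powers of two times a well chosen base is a classical device in scheduling (see for example~\cite{Roundy85}). We prove that our rounding is monotone by a lattice argument in the style of Topkis~\cite{Topkis78}.

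{\em Shares for reduced entitlements.} Relaxing a share by reducing the entitlement goes back to Budish~\cite{Budish11}. For additive valuations, Ezra and Garbuz~\cite{EG26} showed that all agents can get $\APS(v_i,(1-\varepsilon)b_i)$ when all entitlements are sufficiently small, and that APS allocations need not exist even if entitlements sum to slightly less than~1. For arbitrary entitlements, all additive agents can get $\frac35$ of their APS~\cite{BEF21}. These guarantees are not claimed to be attained by monotone rules.

\subsection{Outline}

Section~\ref{sec:notions} defines the fairness notions. Section~\ref{sec:APS} proves Theorems~\ref{thm:global} and~\ref{thm:incentive}. Section~\ref{sec:relaxed}, which does not depend on it, proves Theorem~\ref{thm:positive}. Section~\ref{sec:CE} treats a divisible homogeneous good, and Section~\ref{sec:discussion} discusses what remains open.

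\section{The fairness notions}
\label{sec:notions}

A valuation is {\em additive} if $v(B)=\sum_{e\in B}v(e)$, {\em budget additive} if it is the minimum of a constant and an additive valuation, and {\em unit-demand} if $v(B)=\max_{e\in B}v(e)$.

A {\em proper share} is a function $s(v,\beta)$ that is non-decreasing in the entitlement $\beta$. An allocation is acceptable under $s$ if $v_i(A_i)\ge s(v_i,b_i)$ for all $i$. The share is {\em feasible} for a class of valuations if acceptable allocations always exist. The APS is a proper share, and the equivalence of its two definitions is proved in~\cite{BEF21}.

\begin{definition}
The {\em anyprice share} $\APS(v,\beta)$ is the largest $z$ that satisfies the following equivalent conditions.
\begin{itemize}
\item For all non-negative item prices that sum to~1, some bundle of price at most $\beta$ has value at least $z$.
\item There is a distribution over bundles of value at least $z$ in which each item appears with probability at most $\beta$.
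\end{itemize}
\end{definition}

For additive $v$, the second condition gives $\APS(v,\beta)\le\beta v(\items)$. It also gives the following standard bound, as a bundle of value at least $z$ still has value at least $z$ when item values are truncated at $z$:
\begin{equation}
\label{eq:truncate}
z\le\beta\sum_{e\in\items}\min[v(e),z]\qquad\text{for }z=\APS(v,\beta).
\end{equation}

For a divisible homogeneous good, $A_i\in[0,1]$ is the fraction received by agent $i$, with $\sum_iA_i=1$, and $v_i$ is a non-decreasing function on $[0,1]$.

\begin{definition}
An allocation of a divisible homogeneous good is a {\em competitive equilibrium} (CE) if there is a price $p\ge0$ such that, for every agent $i$, the fraction $A_i$ maximizes $v_i$ among the fractions $x\in[0,1]$ with $px\le b_i$.
\end{definition}

\section{Monotonicity of the anyprice share}
\label{sec:APS}

We first observe that negative examples require at least three agents.

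\begin{proposition}
\label{pro:two}
For two agents with arbitrary valuations over indivisible goods, every proper share is globally monotone, and is immune to the strong form of the incentive paradox.
\end{proposition}

\begin{proof}
Among the allocations that give agent~2 at least $\min[s(v_2,b_2),v_2(\items)]$, select one that maximizes the value of agent~1, and subject to this the value of agent~2. This rule is consistent with $s$, and its output is Pareto optimal. When $b_2$ decreases the constraint is relaxed, so the value of agent~1 does not decrease. By Pareto optimality of the earlier output, the value of agent~2 does not increase. Hence the rule is monotone.

Suppose that $b>_1b'$, that $A$ is acceptable under $b$, that $A'$ is acceptable under $b'$, and that $v_1(A_1)<\tau\le v_1(A'_1)$ as in the incentive paradox. Then $A'$ is also acceptable under $b$. The allocation $A$ is not acceptable under $b'$, and this can only be because $v_2(A_2)<s(v_2,b'_2)\le v_2(A'_2)$. So $A'$ Pareto dominates $A$.
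\end{proof}

\subsection{Valuations with prescribed partitions}

The following lemma lets us decide which nearly balanced three-way partitions exist, while keeping the APS equal to the proportional share rounded down.

\begin{lemma}
\label{lem:plant}
Let $t,W$ be positive integers, and let $y^1,\ldots,y^t\in\{-W,\ldots,W\}^3$ each have coordinate sum~0. There are a set $\items$, an integer $D\ge100$, an additive valuation $v$ with $v(\items)=3D$ whose item values are integers larger than $3W$, and partitions $P^a=(P^a_1,P^a_2,P^a_3)$ of $\items$ for $1\le a\le t$, with the following properties.
\begin{enumerate}
\item[(a)] $v(P^a_j)=D+y^a_j$. For each $\pi\in\{1,2,3\}^t$, the set $\bigcap_aP^a_{\pi_a}$ contains an item $e_\pi$, which we call {\em marked}.
\item[(b)] Any three disjoint bundles, each of value at least $D-W$, cover $\items$. Moreover, for some $a$ they can be ordered so that the $j$th bundle has the same value and the same marked items as $P^a_j$. We then say that they form a {\em copy} of $P^a$.
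\item[(c)] Let $\delta$ be an integer vector supported on the marked items, with $\sum_e\delta(e)=0$ and $\sum_e|\delta(e)|\le W$. Then $\APS(v+\delta,\beta)=\lfloor3D\beta\rfloor$ whenever $|3D\beta-D|\le W$.
\end{enumerate}
\end{lemma}

The idea is to use $m$ items whose values are random modulo a prime $q$, and many filler items of value exactly $q$. A balanced partition has to satisfy two congruences, so we expect no unintended ones if $q^2\gg3^m$. A single bundle has to satisfy only one congruence, and there are enough such bundles for the APS if $q\ll(9/5)^m$. Both conditions can be met because $\sqrt3<\frac74<\frac95$.

\medskip

\begin{proof}
Let $R=\{1,2,3\}^t\times\{1,\ldots,r\}$ and $m=|R|$, where $r$ is large. We say that an event holds with high probability if its probability tends to~1 as $r$ grows, with $t$ and $W$ fixed. Let $q$ be a prime with $(7/4)^m\le q\le2(7/4)^m$. We may assume that $m>18$ and $q>\max[m,3W]$.

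Call the $3t$ sets $R^a_j=\{(\pi,l)\in R:\pi_a=j\}$ {\em planted}. For $X\subseteq R$, let $\chi_X=\one_X-\frac13\one_R$, viewed as a vector in $\Fq^R$. Let $L$ be the span of the vectors $\chi_X$ of the planted sets. Every vector in $L$ has coordinate sum~0, and has the form $(\pi,l)\mapsto\sum_af_a(\pi_a)$. The vectors $\chi_{R^a_j}$ with $j\in\{1,2\}$ form a basis of $L$, and $\sum_{j=1}^3\chi_{R^a_j}=0$. As also $\sum_jy^a_j=0$, we can choose $g\in\Fq^R$ uniformly at random subject to
$$\langle g,\chi_{R^a_j}\rangle=y^a_j\qquad\text{for all }a,j.$$
The {\em offset} of $X$ is $\omega(X)=\langle g,\chi_X\rangle$. Sets whose vectors are linearly independent modulo $L$ have independent uniformly distributed offsets.

\medskip\noindent{\em Step 1: if $\chi_X\in L$ then $X$ is planted.}
Write $\chi_X=\sum_af_a(\pi_a)$. If two of the $f_a$ are not constant, then $\chi_X$ takes values $z,z+\alpha,z+\alpha',z+\alpha+\alpha'$ with $\alpha,\alpha'\ne0$. As $q$ is odd, at least three of these are distinct, but $\chi_X$ takes at most two values. Hence membership in $X$ depends on a single coordinate $\pi_a$. The coordinate sum of $\chi_X$ is~0 and $q>m$, so $|X|=m/3$. Thus $X$ is planted.

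\medskip\noindent{\em Step 2: there are no unintended partitions.}
Call $X$ {\em near} if $\omega(X)\in\{-W,\ldots,2W\}$ modulo $q$. We show that with high probability, every partition $(X_1,X_2,X_3)$ of $R$ into three near sets (possibly empty) is a reordering of some $(R^a_1,R^a_2,R^a_3)$. By Step~1, a set that is not planted is near with probability $O(1/q)$. So with high probability none of the following exists.
\begin{enumerate}
\item[(i)] A partition into near sets with $\chi_{X_1},\chi_{X_2}$ independent modulo $L$. The expected number of these is $O(3^m/q^2)$.
\item[(ii)] A near set that is not planted and is a union of cells $\{\pi\}\times\{1,\ldots,r\}$. The expected number is $O(1/q)$.
\item[(iii)] A near set that is not planted and is disjoint from some planted set. The expected number is $O(2^{2m/3}/q)$, and $2^{2/3}<7/4$.
\end{enumerate}
Consider a partition into near sets. By (i), $\alpha\chi_{X_1}+\alpha'\chi_{X_2}\in L$ for some $(\alpha,\alpha')\ne(0,0)$. Up to a common additive constant, this vector equals $\alpha$ on $X_1$, $\alpha'$ on $X_2$, and $0$ on $X_3$. One of these three numbers differs from both others. The corresponding part is a level set of a vector in $L$, and hence a union of cells. By (ii) it is planted, and then by (iii) so are the other two parts. Planted sets with different superscripts intersect, so all three parts have the same superscript.

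\medskip\noindent{\em Step 3: the sets with a given offset are well spread.}
Fix $\delta$ as in (c), with marked items $e_\pi=(\pi,1)$, and fix an integer $y$ with $|y|\le W$. The number of such pairs does not depend on $r$. Let $\mathcal F$ be the family of sets $X\subseteq R$ that are not planted and satisfy $\omega(X)+\delta(X)=y$ in $\Fq$. We show that with high probability, the point $\frac13\one_R\in\mathbb R^R$ is in the interior of the convex hull of $\{\one_X:X\in\mathcal F\}$.

Let $\mu(X)=(1/3)^{|X|}(2/3)^{m-|X|}$. For $J\subseteq R$ with $|J|\le2$, let
$$Z_J=q\sum_{X\in\mathcal F,\ X\supseteq J}\mu(X).$$
Each set that is not planted belongs to $\mathcal F$ with probability $1/q$. So the expectation of $Z_J$ is within $3t(2/3)^m$ of $3^{-|J|}$.

For sets $X,X'$ that are not planted, write $X\sim X'$ if $\chi_X$ and $\chi_{X'}$ are dependent modulo $L$. Otherwise, the events $X\in\mathcal F$ and $X'\in\mathcal F$ are independent. If $X\sim X'$, then $\chi_{X'}$ lies in the span of $L$ and $\chi_X$, which has dimension $2t+1$. The projection of this space on some $2t+1$ coordinates is injective, and each coordinate of $\chi_{X'}$ has two possible values. So each $X$ is related to at most $2^{2t+1}$ sets. Using $\mu(X)\mu(X')\le\frac12(\mu(X)^2+\mu(X')^2)$, we get
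$$\mathrm{Var}[Z_J]\le q\sum_{X\sim X'}\mu(X)\mu(X')\le2^{2t+1}q\sum_X\mu(X)^2=2^{2t+1}q\,(5/9)^m.$$
This is $O((35/36)^m)$. By Chebyshev's inequality and a union bound, with high probability $|Z_J-3^{-|J|}|\le m^{-2}$ for all $J$ with $|J|\le2$.

Suppose that these estimates hold, but $\frac13\one_R$ is not an interior point. Then there is $p\in\mathbb R^R$ with $\max_e|p_e|=|p_{e_0}|=1$ such that $\ell(X)=\langle p,\one_X-\frac13\one_R\rangle\ge0$ for all $X\in\mathcal F$. On the one hand,
$$q\sum_{X\in\mathcal F}\mu(X)\ell(X)=\sum_ep_e\Big(Z_{\{e\}}-\tfrac13Z_\emptyset\Big)\le\frac2m.$$
On the other hand, the part of this sum that comes from sets containing $e_0$ equals
$$\sum_ep_e\Big(Z_{\{e,e_0\}}-\tfrac13Z_{\{e_0\}}\Big),$$
which is within $\frac2m$ of $\frac29p_{e_0}$. All terms $\mu(X)\ell(X)$ are non-negative, so $\frac29-\frac2m\le\frac2m$. This contradicts $m>18$.

\medskip\noindent{\em Step 4: the valuation.}
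Fix $r$ and $g$ for which the conclusions of Steps~2 and~3 hold, the latter for all pairs $(\delta,y)$. For $e\in R$, let $v(e)$ be the integer in $[q,2q)$ that is congruent to $g(e)$. Obtain $\items$ by adding to $R$ a set of $F$ filler items, each of value $q$. Here $F$ is sufficiently large, and is chosen so that $D=v(\items)/3$ is an integer. For every bundle $B$,
\begin{equation}
\label{eq:offset}
v(B)-D\equiv\omega(B\cap R)\pmod q.
\end{equation}
Hence a set $X\subseteq R$ with $\omega(X)+\delta(X)=y$ can be completed by fillers to a bundle whose $(v+\delta)$-value is exactly $D+y$. The number of fillers needed is $F/3+O(1)$ as $F$ grows, and so it is between $0$ and $F$.

Completing the sets $R^a_1,R^a_2,R^a_3$ in this way (with $\delta=0$ and $y=y^a_j$) requires exactly $F$ fillers in total, because the three values sum to $3D$. This defines $P^a$ and proves (a).

Three bundles as in (b) leave over a value of at most $3W<q$. So they cover $\items$, and their values lie in $[D-W,D+2W]$. By~(\ref{eq:offset}) and Step~2, their intersections with $R$ are $R^a_1,R^a_2,R^a_3$ for some $a$. As $q>3W$, the congruence~(\ref{eq:offset}) determines their values. This proves (b).

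For (c), write $\lfloor3D\beta\rfloor=D+y$. The APS is an integer not larger than $3D\beta$, so it is at most $D+y$. Let $\beta_0=\frac{D+y}{3D}\le\beta$. As $F$ grows, $\beta_0$ tends to $\frac13$. So by Step~3 there is a distribution over $\mathcal F$ in which every item of $R$ has probability exactly $\beta_0$. Complete the sampled set to value $D+y$ with uniformly random fillers. The expected value of the resulting bundle is $\beta_0\cdot(v+\delta)(\items)$, so the common probability of the fillers must also be $\beta_0$. Hence the APS is at least $D+y$.
\end{proof}

\subsection{Global monotonicity}

We always apply Lemma~\ref{lem:plant} with $W=12$.

\medskip

\begin{proof}[Proof of item~1 of Theorem~\ref{thm:global}]
Indices in $\{1,2,3\}$ are cyclic. Apply the lemma with
$$y^1=(-10,1,9),\qquad y^2=(-10,0,10),\qquad y^3=(-9,0,9).$$
Let $(d_1,d_2,d_3)=(D-10,D,D+9)$, so that $\sum_id_i=3D-1$. The marked item $e^*=e_{(1,2,3)}$ belongs to $P^a_a$ for each $a$. All agents have the valuation $u$ that is obtained from $v$ by adding $\frac23$ to the value of $e^*$. See Table~\ref{tab:cycle}.

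\begin{table}[hbt!]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
 & part 1 & part 2 & part 3\\ \hline
$P^1$ & $d_1+\frac23$ & $d_2+1$ & $d_3$\\
$P^2$ & $d_1$ & $d_2+\frac23$ & $d_3+1$\\
$P^3$ & $d_1+1$ & $d_2$ & $d_3+\frac23$
\end{tabular}
\caption{Values of the prescribed partitions under $u$.}
\label{tab:cycle}
\end{table}

We claim that if $|3D\beta-D|\le12$ and the fractional part of $3D\beta$ is at most $0.6$, then $\APS(u,\beta)=\lfloor3D\beta\rfloor$. The lower bound follows from (c), as $u\ge v$. For the upper bound, let $v^+$ be obtained from $v$ by adding~1 to the value of $e^*$, and use the prices $v^+(e)/(3D+1)$. An affordable bundle $B$ has $u(B)\le v^+(B)\le\lfloor3D\beta+\beta\rfloor=\lfloor3D\beta\rfloor$, because $\beta<0.4$.

For $i\le3$ let $b_i=\frac{d_i+x}{3D}$, where $x=\frac13$ if $n=3$ and $x=0.3$ otherwise. Any additional agents split the remaining entitlement equally. Their entitlements are smaller than $1/|\items|$, so their APS is~0. The shares of the first three agents are $d_1,d_2,d_3$, and all three partitions are acceptable under $b$.

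For $a\in\{1,2,3\}$, obtain $b^a$ from $b$ by transferring an entitlement of $\frac{0.8}{3D}$ from agent $a$ to agent $a+1$. Then $b>_ab^a$. By the claim, the shares of agents $a$, $a+1$, $a+2$ under $b^a$ are
$$d_a-1,\qquad d_{a+1}+1,\qquad d_{a+2}.$$
So $P^a$ is acceptable under $b^a$.

Conversely, let $A$ be acceptable under $b^a$. The shares are integers and $v=\lfloor u\rfloor$ on every bundle, so $A$ also meets these shares with respect to $v$. They sum to $3D-1$, so $d_i-1\le v(A_i)\le d_i+2$ for $i\le3$. By (b), the bundles $A_1,A_2,A_3$ form a copy of one of the three partitions. They do so in this order, because the $d_i$ are at least~9 apart. Only $P^a$ satisfies agent $a+1$. Hence $u(A_a)=d_a+\frac23$.

A consistent rule that is monotone in expectation must therefore give each agent $a\le3$ an expected value of at least $d_a+\frac23$ under $b$. These values sum to $3D+1$, whereas $u(\items)=3D+\frac23$.
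\end{proof}

\begin{remark}
\label{rem:robust}
The acceptable allocations in this proof do not change if the share is replaced by $\rho\cdot\APS(u,\gamma b_i)$, for $\rho,\gamma\le1$ sufficiently close to~1. So these relaxations are not globally monotone either.
\end{remark}

\begin{proof}[Proof of item~2 of Theorem~\ref{thm:global}]
Apply the lemma with $t=2$ and $y^1=y^2=(0,0,0)$. Let $\delta$ equal $6$ on $e_{(1,1)}$ and $-3$ on each of $e_{(1,2)},e_{(1,3)}$. Let $\delta'$ equal $6$ on $e_{(1,1)}$ and $-3$ on each of $e_{(2,1)},e_{(3,1)}$. Both are~0 elsewhere. Agents~1 and~3 have the valuation $v+\delta$, and agents~2 and~4 have $v+\delta'$. See Table~\ref{tab:four}.

\begin{table}[hbt!]
\centering
\begin{tabular}{c|ccc|ccc}
 & $P^1_1$ & $P^1_2$ & $P^1_3$ & $P^2_1$ & $P^2_2$ & $P^2_3$\\ \hline
$v_1,v_3$ & $D$ & $D$ & $D$ & $D+6$ & $D-3$ & $D-3$\\
$v_2,v_4$ & $D+6$ & $D-3$ & $D-3$ & $D$ & $D$ & $D$
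\end{tabular}
\caption{Values of the prescribed bundles in the instance with four agents.}
\label{tab:four}
\end{table}

Add an item $h$ that has value $H=3KD$ for every agent. For $\beta<\frac12$, the APS for entitlement $\beta$ with $h$ present equals the APS for entitlement $\frac{\beta}{1-\beta}$ with $h$ absent. To see one inequality, take the bundle $\{h\}$ with probability $\beta$, and otherwise use the distribution for the instance without $h$. To see the other, condition a distribution on the absence of $h$, an event of probability at least $1-\beta$.

We use entitlements of the form $\beta=\frac14+\frac{3x}{16D}$ with $x\in\{\pm1.5,\pm2.5\}$. For these,
$$3D\cdot\frac{\beta}{1-\beta}=D+x+\frac{x^2}{4D-x},$$
so by (c) the APS is $D+\lfloor x\rfloor$. Table~\ref{tab:entitlements} defines three vectors of entitlements, which satisfy $b>_1b'$ and $b>_2b''$.

\begin{table}[hbt!]
\centering
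\begin{tabular}{c|c|c}
 & values of $x$ & shares minus $D$\\ \hline
$b$ & $(2.5,\ 2.5,\ -2.5,\ -2.5)$ & $(2,\ 2,\ -3,\ -3)$\\
$b'$ & $(1.5,\ 2.5,\ -1.5,\ -2.5)$ & $(1,\ 2,\ -2,\ -3)$\\
$b''$ & $(2.5,\ 1.5,\ -2.5,\ -1.5)$ & $(2,\ 1,\ -3,\ -2)$
\end{tabular}
\caption{Entitlements and shares in the instance with four agents.}
\label{tab:entitlements}
\end{table}

Consider an allocation that is acceptable under one of these vectors. Each of the three agents who do not get $h$ has a bundle of $v$-value at least $D-9$. By (b), their bundles form a copy of $P^1$ or of $P^2$, and the fourth agent gets only $h$. Among the six bundles in Table~\ref{tab:four}, agent~1 accepts only $P^2_1$ and agent~2 accepts only $P^1_1$. So one of these two agents gets $h$, and the vector of values is either
$$U^1=(H,\ D+6,\ D,\ D-3)\qquad\text{or}\qquad U^2=(D+6,\ H,\ D-3,\ D).$$
Both vectors can be attained, and both are acceptable under $b$. Only $U^1$ is acceptable under $b'$, and only $U^2$ under $b''$.

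If the rule selects $U^2$ under $b$, then agent~1 gets $H$ under $b'$ and only $D+6$ under $b$. If it selects $U^1$, then agent~2 gets $H$ under $b''$ and only $D+6$ under $b$. As $H>K(D+6)$, the claim follows.
\end{proof}

\subsection{The incentive paradox}

\begin{proof}[Proof of Theorem~\ref{thm:incentive}]
Apply Lemma~\ref{lem:plant} with $y^1=(-9,1,8)$ and $y^2=(-10,0,10)$, and give all three agents the valuation $v$. Let $d=(D-10,D,D+8)$. The two partitions have values $d+(1,1,0)$ and $d+(0,0,2)$. Define $b>_1b'$ by
$$3D\,b=d+(0.75,\ 0.75,\ 0.5),\qquad 3D\,b'=d+(0.5,\ 1,\ 0.5).$$
By (c), the shares are $d$ under $b$, and $d+(0,1,0)$ under $b'$. By (b), every acceptable allocation is a copy of $P^1$ or of $P^2$, and the gaps between the $d_i$ again rule out reordering.

Under $b'$ only copies of $P^1$ are acceptable, and agent~1 gets $\tau=d_1+1$. Under $b$ copies of both partitions are acceptable, and she gets $\tau$ or $\tau-1$. With identical additive valuations every allocation is Pareto optimal, so the paradox holds in its strong form.

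For the second statement, use the vectors $b>_1b'$ of Table~\ref{tab:entitlements} with $\tau=H$, and note that $U^1$ does not Pareto dominate $U^2$.
\end{proof}

\section{Monotonicity of relaxed shares}
\label{sec:relaxed}

\subsection{A monotone picking sequence}

Moving the turns of an agent earlier does not suffice for monotonicity. If the order among the turns of the other agents changes as well, then they may take different items, including one that she wanted. We arrange that from her point of view, the only effect of gaining entitlement is that some turns of other agents are deleted.

For $k\in\mathbb Z^n$, let $S(k)=\sum_j2^{k_j}$ and $w_j(k)=2^{k_j}/S(k)$. We call $w(k)$ a {\em dyadic} vector of weights. Let
$$\Phi_b(k)=\sum_jb_j\log_2w_j(k)=\sum_jb_jk_j-\log_2S(k).$$
Neither $w$ nor $\Phi_b$ changes when the same integer is added to all the $k_j$. Also, $\Phi_b(k)\le-(\min_jb_j)(\max_jk_j-\min_jk_j)$. So $\Phi_b$ has a maximizer, and up to such shifts it has finitely many.

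Each agent ranks the items by value, breaking ties in a fixed order. A budget additive agent uses her underlying additive valuation.

\begin{definition}
The {\em dyadic picking sequence} for entitlements $b$ is defined as follows.
\begin{enumerate}
\item Choose $k\in\mathbb Z^n$ that maximizes $\Phi_b$. Break ties by lexicographically maximizing $\lambda(k)=(k_1-k_n,\ldots,k_{n-1}-k_n)$.
\item Give each agent $j$ a turn at every time that is a positive integer multiple of $2^{-k_j}$. Simultaneous turns are taken in order of index. On her turn, an agent takes her highest ranked remaining item, if any item remains.
\end{enumerate}
\end{definition}

In words, step~1 chooses the dyadic weights of maximum weighted Nash social welfare, and step~2 is Jefferson's sequence for these weights. Shifting $k$ only rescales time. If $b$ is itself dyadic then $w(k)=b$, so for equal entitlements the rule is round robin.

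\begin{lemma}
\label{lem:round}
Let $k$ be the vector chosen for $b$.
\begin{enumerate}
\item[(a)] $w_i(k)\ge2^{b_i}-1$ for every $i$.
\item[(b)] Let $b>_ib'$, let $k'$ be the vector chosen for $b'$, and shift the two vectors so that $k_i=k'_i$. Then $k_j\le k'_j$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Increasing $k_i$ by~1 changes $\Phi_b$ by $b_i-\log_2(1+w_i(k))$. This cannot be positive, which proves (a).

For (b), let $d_j=\max[k_j-k'_j,0]$, and note that $d_i=0$. The vectors $k-d$ and $k'+d$ are the coordinatewise minimum and maximum of $k$ and $k'$. Hence
$$S(k-d)+S(k'+d)=S(k)+S(k')\quad\text{and}\quad S(k-d)\le\min[S(k),S(k')].$$
It follows that $S(k-d)\,S(k'+d)\le S(k)\,S(k')$, and therefore
$$\Phi_b(k-d)+\Phi_{b'}(k'+d)-\Phi_b(k)-\Phi_{b'}(k')\ \ge\ \sum_{j\ne i}(b'_j-b_j)d_j\ \ge\ 0.$$
So $k-d$ also maximizes $\Phi_b$, and $k'+d$ also maximizes $\Phi_{b'}$. As $\lambda$ is linear, the tie breaking for $b$ gives $\lambda(d)\ge0$ in lexicographic order, and the tie breaking for $b'$ gives $\lambda(d)\le0$. Thus all coordinates of $d$ are equal, and $d_i=0$ implies $d=0$.
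\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We start with monotonicity. Let $b>_ib'$, and shift $k,k'$ as in Lemma~\ref{lem:round}(b). Every multiple of $2^{-k_j}$ is a multiple of $2^{-k'_j}$. So the sequence for $b$ is obtained from the sequence for $b'$ by deleting turns, none of which belongs to agent $i$.

Run the two sequences side by side, and let $X$ and $X'$ be the sets of remaining items under $b$ and $b'$. We claim that $X\supseteq X'$ throughout. A deleted turn only shrinks $X'$. In a common turn, the agent takes her highest ranked item of $X$. If this item belongs to $X'$, then she takes it under $b'$ as well. In both cases the inclusion is preserved.

Consequently, whenever agent $i$ takes an item under $b'$, in the same turn under $b$ she takes an item that she ranks at least as high. This proves monotonicity for all three classes of valuations.

We turn to the guarantees. Fix an agent $i$ and write $w=w_i(k)$, so that $w\ge\hat b_i$. Let $a_1\ge a_2\ge\cdots$ be her item values, with $a_l=0$ for $l>|\items|$. The number of turns up to and including her $s$th turn is at most $\sum_js\,2^{k_j-k_i}=s/w$. So on that turn she collects a value of at least $a_{\lfloor s/w\rfloor}$.

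Suppose that $v_i$ is additive, and let $z\ge0$. The function $x\mapsto\min[a_{\lceil x\rceil},z]$ is at most $z$ on $(0,\frac1w]$, and is at most $a_{\lfloor s/w\rfloor}$ on $(\frac sw,\frac{s+1}w]$ for $s\ge1$. Integrating it over $x>0$ gives
\begin{equation}
\label{eq:picks}
w\sum_l\min[a_l,z]\ \le\ z+\sum_{s\ge1}a_{\lfloor s/w\rfloor}\ \le\ z+v_i(A_i).
\end{equation}
Taking $z=a_1$ proves item~3. For $z=\APS(v_i,w/2)$, inequality~(\ref{eq:truncate}) shows that the left hand side of~(\ref{eq:picks}) is at least $2z$, so $v_i(A_i)\ge z$. This proves item~1 for additive valuations. Capping a valuation at a budget caps both the APS and $v_i(A_i)$ at that budget, so item~1 also holds for budget additive valuations.

Finally, suppose that $v_i$ is unit-demand and that $z=\APS(v_i,w)>0$. Every bundle of value at least $z$ contains an item of value at least $z$, and in the distribution that defines the APS each item has probability at most $w$. So there are at least $1/w$ such items, and $v_i(A_i)\ge a_{\lfloor1/w\rfloor}\ge z$. This proves item~2.
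\end{proof}

A different choice of dyadic weights cannot improve the factor $\ln2$ in Lemma~\ref{lem:round}(a).

\begin{proposition}
\label{pro:ln2}
For every $\gamma>\ln2$ there is a vector $b$ of entitlements such that every dyadic $w$ has $w_i<\gamma b_i$ for some $i$.
\end{proposition}

\begin{proof}
Take $N$ groups of agents. Group $l$ has $n_l=\lfloor Q\,2^{l/N}\rfloor$ agents, each of entitlement $\frac1{Nn_l}$. Let $r_l$ be the smallest ratio $w_i/b_i$ in group $l$, so that $\frac1N\sum_lr_l\le1$. Since $w$ is dyadic, $\log_2(r_l/r_{l'})$ and $\log_2(n_l/n_{l'})$ differ by an integer. Hence the numbers $\log_2r_l$ are at least $\frac1N-o(1)$ apart as $Q$ grows. It follows that
$$\min_lr_l\le\frac{N}{\sum_{j=0}^{N-1}2^{j/N}}+o(1)=N(2^{1/N}-1)+o(1).$$
Finally, $N(2^{1/N}-1)$ tends to $\ln2$ as $N$ grows.
\end{proof}

\subsection{General valuations}

\begin{proposition}
\label{pro:general}
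For every $\rho,\gamma\in(0,1]$, the share $\rho\cdot\APS(v_i,\gamma b_i)$ is not globally monotone for four agents with general valuations.
\end{proposition}

\begin{proof}
Let $\kappa=\lceil\frac8{3\gamma}\rceil$ and $N=\lceil\frac8\gamma\rceil$, so that $\kappa<\frac4\gamma<N$. Each agent $i$ has designated bundles $B_{i,1},\ldots,B_{i,N}$. Let
$$P=\{B_{1,1},B_{2,N},B_{3,1},B_{4,N}\},\qquad Q=\{B_{1,N},B_{2,1},B_{3,N},B_{4,1}\}.$$
For every two designated bundles of different agents, unless both are in $P$ or both are in $Q$, create one item that belongs to exactly these two bundles. The bundles of each agent are then nonempty and pairwise disjoint. The only ways of giving all four agents disjoint designated bundles are $P$ and $Q$.

Agent $i$ values a set at $2/\rho$ if it contains $B_{i,s}$ for some $s\le\kappa$. Otherwise she values it at~1 if it contains one of her other designated bundles, and at~0 if it does not. For entitlement $\frac38$ her share is~2, by the uniform distribution over her first $\kappa$ bundles. For entitlements $\frac18$ and $\frac14$ her share is $\rho$. Here the lower bound comes from the uniform distribution over all her bundles, and the upper bound from pricing one item in each of the first $\kappa$ bundles at $1/\kappa$.

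Under $(\frac18,\frac14,\frac38,\frac14)$ the acceptable allocations are those that extend $P$, and agent~1 gets $2/\rho$. Under $(\frac14,\frac18,\frac14,\frac38)$ they are those that extend $Q$, and agent~2 gets $2/\rho$. So under equal entitlements, a monotone consistent rule must give $2/\rho$ to both agents. This is impossible, because $B_{1,s}$ intersects $B_{2,s'}$ for all $s,s'\le\kappa$.
\end{proof}

\section{Divisible homogeneous good}
\label{sec:CE}

For a divisible homogeneous good, CE is globally monotone and lower monotone~\cite{Feige23}. Upper monotonicity was known for strictly increasing valuations. We remove this assumption.

\begin{proposition}
\label{pro:CE}
Consider a divisible homogeneous good and arbitrary non-decreasing valuations, and let $b>_ib'$. For every CE allocation $A'$ under $b'$ there is a CE allocation $A$ under $b$ with $v_i(A_i)\ge v_i(A'_i)$. Consequently, CE does not suffer from the incentive paradox.
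\end{proposition}

\begin{proof}
At price $p$, the largest fraction that agent $j$ can afford is $c_j=\min[1,b_j/p]$, where $c_j=1$ if $p=0$. An allocation $A$ is a CE at this price if and only if $A_j\le c_j$ and $v_j(A_j)=v_j(c_j)$ for all $j$. In particular, the proportional allocation $A=b$ is a CE at price~1. If $A'_i\le b_i$, this allocation is as required.

Suppose that $A'_i>b_i$. Let $p'$ be a price that supports $A'$, with largest affordable fractions $c'_j$. As $p'A'_i\le b'_i$, the price $p=p'b_i/b'_i$ satisfies $p'\le p<1$. Under $b$ and $p$ we have $c_i=c'_i$, and $b_j\le c_j\le c'_j$ for all $j$.

Let $x_j=\min[A'_j,c_j]$. As $v_j$ is constant on $[A'_j,c'_j]$, it is constant on $[x_j,c_j]$. Since $\sum_jx_j\le1\le\sum_jc_j$, there is an allocation $A$ with $x_j\le A_j\le c_j$ for all $j$. It is a CE under $b$, and $v_i(A_i)=v_i(c'_i)=v_i(A'_i)$.

Now suppose that $\tau$ is as in the incentive paradox. By what we have just proved, no CE under $b'$ gives agent $i$ more than $\tau$. Every equilibrium price is at most~1, because the whole good is allocated. So every CE under $b$ gives her at least $v_i(b_i)\ge v_i(b'_i)$. This is at least $\tau$, as the proportional allocation is a CE under $b'$. Hence none of the inequalities is strict.
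\end{proof}

Thus CE is individually monotone. We have stated upper monotonicity in the form in which it is proved for shares in~\cite{Feige23}, which does not presuppose that agent $i$ has a best acceptable allocation under $b'$. If she has one, then a single $A$ serves for all $A'$. This is the case for step functions with finitely many steps, and also for continuous valuations, for which the set of CE allocations is compact.

\section{Discussion}
\label{sec:discussion}

Table~\ref{tab:summary} summarizes our results on global monotonicity for indivisible goods.

\begin{table}[hbt!]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c||c|}
\hline
Share & Valuations & Agents & Globally monotone\\ \hline\hline
$\APS(v_i,b_i)$ & general & $2$ & yes\\
$\APS(v_i,b_i)$ & identical additive & any $n\ge3$ & no\\ \hline
$\APS(v_i,\frac{\ln2}{2}b_i)$ & (budget) additive & any $n$ & yes\\
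$\APS(v_i,b_i\ln2)$ & unit-demand & any $n$ & yes\\ \hline
$\rho\cdot\APS(v_i,\gamma b_i)$ & general & $4$ & no\\ \hline
\end{tabular}
\caption{Global monotonicity of the APS and its relaxations. The last row holds for all $\rho,\gamma\in(0,1]$.}
\label{tab:summary}
\end{table}

Feige~\cite{Feige23} distinguishes two interpretations of a relaxed fairness notion. Under the {\em independent} interpretation, a rule needs to be consistent only with the relaxation. Under the {\em hierarchical} interpretation, it must also satisfy the original notion whenever this is possible. Theorem~\ref{thm:positive} takes the independent interpretation, and Theorem~\ref{thm:global} shows that it has to. Every monotone rule sometimes passes over all APS allocations in an instance that has one.

We have not determined how little relaxation suffices. For additive valuations, the supremum of the values $\gamma\le1$ for which $\APS(v_i,\gamma b_i)$ is globally monotone is at least $\frac{\ln2}{2}$, and by Remark~\ref{rem:robust} it is smaller than~1. Proposition~\ref{pro:ln2} limits only the rounding to dyadic weights, and does not apply to other rules. We also do not know whether one can relax the value instead of the entitlement.

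\begin{question}
Is there a constant $\rho>0$ for which $\rho\cdot\APS(v_i,b_i)$ is globally monotone for additive valuations?
\end{question}

For item values that decrease rapidly enough, such a rule would have to give each agent one of her top $\lceil1/b_i\rceil$ items, whereas our rule gives one of her top $\lfloor1/\hat b_i\rfloor$ items. This suggests starting with the following question.

\begin{question}
Is the APS globally monotone for unit-demand valuations?
\end{question}

\end{document}
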